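\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,theorem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\x{\underline{x}}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\cro}{cr}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}\ }

\begin{document}

\title{Optimality of Welschinger's lower bounds for projective planes,
Klein bottles and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}

Welschinger proved that his invariants $\chi^d_r(L)$ are optimal lower bounds for the number of real rational curves in a real symplectic four-manifold when $r\le 1$ and the component $L$ of the real locus is a sphere, a torus, or the real locus of the plane blown up at no more than six conjugate points. We prove optimality for every real projective plane in a manifold with $c_1^2>0$. On real del Pezzo surfaces, up to deformation, we obtain it whenever $r$ is at most the Euler characteristic of $L$. This range includes Klein bottles, and the statement fails one step beyond it. For tori we prove optimality for $r=3$, with no hypothesis on the manifold. Finally, we show that pushing the conjugate points towards a conic without real points attains the bound on the plane blown up at eight conjugate points, and fails to do so for an open set of positions when there are ten.

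\section*{Introduction}

This article has two aims. The first is to extend the optimality theorems of \cite{W2} to more manifolds, to a new topological type of real locus and to more real points (Theorems \ref{theoproj}, \ref{theoklein} and \ref{theotorus}). The second is to find where such statements stop being true (Theorem \ref{theoten} and Proposition \ref{proprange}).

Let $(X,\omega,c_X)$ be a closed connected symplectic four-manifold with an antisymplectic involution, and let $L$ be a component of its fixed locus $\R X$. Let $d\in H_2(X;\Z)$ satisfy $(c_X)_*d=-d$, and write $c_1(X)d-1=r+2r_X$ with $r,r_X\ge0$. Choose a configuration $\x$ made of $r$ points of $L$ and $r_X$ pairs of conjugate points. Let $J$ be a general tame almost complex structure which is {\it real}, meaning that $c_X$ is antiholomorphic. There is a finite number $R_d(\x,J)$ of real rational $J$-holomorphic curves in the class $d$ which contain $\x$ and whose {\it real circle}, the image of $\R P^1$, lies in $L$. Each of them has $g_d=\frac12(d^2-c_1(X)d+2)$ nodes. If $m(C)$ denotes the number of isolated real nodes of $C$, the sum $\chi^d_r(L)$ of the signs $(-1)^{m(C)}$ depends neither on $\x$ nor on $J$, see \cite{W1,BP}. Hence
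\begin{equation}\label{bound}
|\chi^d_r(L)|\le R_d(\x,J).
\end{equation}
Equality holds exactly when all the curves have the same sign. Non-real nodes come in pairs, so this sign can be read from the number $\cro(C)$ of self-crossings of the real circle:
\begin{equation}\label{mass}
m(C)\equiv g_d+\cro(C)\pmod 2 .
\end{equation}

Welschinger \cite[Theorems 1.1 and 1.4]{W2} showed that for $r\le1$ the bound (\ref{bound}) is attained by structures with a long neck around $L$, provided $L$ is a sphere, a torus or a projective plane. In the last case he assumes that $X$ is the plane blown up at no more than six conjugate points. He asked in \cite{W3} whether the bound is optimal in general. Brugall\'e \cite{Br1} obtained statements of the same kind for certain del Pezzo surfaces of degree two. For real rational surfaces with disconnected real locus and $r\ge1$, the sign of the invariant is known from work of Brugall\'e and Puignau \cite{BP} and of Brugall\'e \cite{Br3}. The latter also proves optimality in that case, on a possibly different surface with the same invariants, by reducing to a sphere.

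We replace the hypothesis on projective planes by $c_1(X)^2>0$, which covers all del Pezzo surfaces, with connected real locus or not. The same proof treats Klein bottles with $r=0$. For tori we pass from one real point to three, in every manifold. The neck-stretching strategy is that of \cite{W2}. We combine it with a count of zeros of normal sections, in the manner of \cite{HLS,IS,CH,Va}, and with the positivity of a logarithmic anticanonical class, whose role in such counts is known from \cite{Va,SS}. These results form the first part.

One would like to drop the hypothesis on $X$ for projective planes altogether. In the second part we show that this cannot be done for the algebraic long necks: the statement is true for eight conjugate points and false for ten. We do not decide whether some other almost complex structure attains (\ref{bound}) on those surfaces, and we do not answer Welschinger's question for the plane with $r\ge2$.

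\tableofcontents

\section{Optimality}

\subsection{Statements of the results}

\begin{theo}\label{theoproj}
Let $(X,\omega,c_X)$ be a closed real symplectic four-manifold with $c_1(X)^2>0$, and let $L$ be a component of $\R X$ homeomorphic to $\R P^2$. For every class $d$ and $0\le r\le1$, the bound (\ref{bound}) is attained by general almost complex structures with a long neck around $L$. All the real circles are then embedded, so that $(-1)^{g_d}\chi^d_r(L)\ge0$.
\end{theo}

\begin{theo}\label{theoklein}
Suppose moreover that $c_1(X)^2\ge2$. Let $\widetilde X$ be the real blow-up of $X$ along a small ball centred on $L$, and let $\widetilde L$ be the Klein bottle lying over $L$. The conclusions of Theorem \ref{theoproj} hold for $(\widetilde X,\widetilde L)$, for $r=0$ and every class $d\in H_2(\widetilde X;\Z)$. The neck is that of $L$, and it surrounds the ball.
\end{theo}

We write $\eu(L)$ for the Euler characteristic of $L$.

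\begin{cor}\label{cordp}
Let $X$ be a real del Pezzo surface and $L$ a component of $\R X$. If $r\le\eu(L)$, then $(-1)^{g_d}\chi^d_r(L)\ge0$ for every class $d$, and the bound (\ref{bound}) is attained. When $L$ is a Klein bottle, this is after a deformation of the symplectic form.
\end{cor}

\pf{Proof}
Spheres are covered by \cite[Theorem 1.1]{W2} and projective planes by Theorem \ref{theoproj}. A real circle in an orientable component forces $r$ to be odd, so there is no curve when $L$ is a torus and $r=0$. The only minimal real rational surfaces whose real locus contains a Klein bottle are the odd Hirzebruch surfaces, which deform to the blown-up plane, see \cite{DK}. Up to deformation, a Klein bottle therefore always comes from blowing up a projective plane, and Theorem \ref{theoklein} applies. $\square$

\begin{theo}\label{theotorus}
Let $(X,\omega,c_X)$ be any closed real symplectic four-manifold, and let $L$ be a component of $\R X$ homeomorphic to a torus. For every class $d$ and $r=3$, the bound (\ref{bound}) is attained by general almost complex structures with a long neck around $L$. The real circles all have the same class in $H_1(L;\Z/2\Z)$. We have $(-1)^{g_d}\chi^d_3(L)\ge0$ if this class is non-zero, and $(-1)^{g_d}\chi^d_3(L)\le0$ if it is zero. If $\R X=L$, then $\chi^d_3(L)\ge0$.
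\end{theo}

\subsection{General strategy}\label{strategy}

Give $L$ a metric of constant curvature. Identify a neighbourhood $U$ of $L$ with a disc bundle in $T^*L$, on which $c_X(q,p)=(q,-p)$. Take a smooth real almost complex structure which is cylindrical near $\partial U$, and let $J_t$ be obtained by inserting a neck of length $t$ there. The non-real points of $\x$ are chosen outside $U$.

Let $t_i\to\infty$. For each $i$, consider a real $J_{t_i}$-holomorphic stable map of genus zero and class $d$, whose marked points are sent to $\x$ and whose fixed locus is non-empty and sent to $L$. By \cite{BEHWZ}, a subsequence converges to a real building, which we call a {\it limit}. Its components lie in $T^*L$, in copies of the symplectization $\R\times\partial U$, or in $X\setminus L$. They are the vertices of a tree with two kinds of edges: ordinary nodes, and {\it ends}, at which two components of consecutive levels converge to the same Reeb orbit. Components may be constant or multiply covered.

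If the fixed locus of the limit is a single node, we insert a constant real component there. The {\it root} $C_0$ is the union of the components preserved by the involution. It is connected and lies in $T^*L$. A {\it branch} $T$ is the part of the limit separated from the root by one edge. Its {\it first component} is the one adjacent to that edge, and the other edges of this component lead to its {\it sub-branches}. The complement of the root consists of conjugate pairs of branches $T_j,\overline T_j$. Thus a branch carries at most one point from each conjugate pair of $\x$.

A connected union of constant components carries at most one marked point, because the points of $\x$ are distinct. Outside the root, we transfer such a point to a neighbouring non-constant component. We then write $n(\cdot)$ for the number of marked points on a component or a branch. Stability has two consequences. First, a branch attached to the root by an ordinary node contains a non-constant component of $T^*L$ through the image of that node, all of whose ends lead away from the root. Second:
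\begin{itemize}
\item[$(*)$] If the root has exactly one non-constant component, and no $T_j$ is attached at a point sent to $L$, then the root is irreducible.
\end{itemize}

When the root is irreducible and non-constant, the real circles converge in the $C^1$ topology. Suppose that this is so for every limit, and that the real circle of every root has a given $C^1$-open property. Arguing by contradiction, all the stable maps above have this property once $t$ is large. By Gromov compactness, so do all the curves counted by $R_d(\x,J)$, for every general real $J$ close enough to $J_t$. These $J$, for a general initial structure and almost every $\x$, are the general structures with a long neck of our statements. It remains to determine the roots. Three auxiliary lemmas are collected in \S\ref{formulary}.

\subsection{Proof of Theorems \ref{theoproj} and \ref{theoklein}}\label{proofproj}

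Suppose first that $b_2^+(X)>1$. If $g_d\ge1$, then $d^2>0$, and smoothing the nodes of a curve would give an embedded surface of genus $g_d$ with $2g_d-2<d^2$. This contradicts the adjunction inequality \cite{KM,Ta}. So every curve is embedded and there is nothing to prove. From now on $b_2^+(X)=1$.

The Reeb flow on $\partial U$ is a free circle action. Its quotient is a sphere $Q$, on which $c_X$ acts without fixed points. We choose the cylindrical structure invariant under this action and under $SO_3(\R)$. Adding a copy of $Q$ at each infinity compactifies the levels:
\begin{itemize}
\item $T^*L$ becomes $P=\C P^2$, in which $Q$ is a conic without real points;
\item the symplectization becomes the ruled surface $\Sigma_4$, with two sections $Q$;
\item $X\setminus L$ becomes a manifold $Y$, in which $Q^2=-4$.
\end{itemize}
For Theorem \ref{theoklein} we take the ball inside $U$. The only change is that $P$ is blown up at a real point, and we still write $L$ for its real locus. The almost complex structures extend to tame ones, integrable near $Q$. The components of a limit extend to closed rational curves, whose ends are the points sent to $Q$.

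For a component $C$ in a level $Z$, let $D\subset Z$ be the union of the copies of $Q$, and put
$$\ell(C)=c_1(Z)C-D\cdot C .$$
This is the degree on $C$ of the logarithmic tangent bundle $TZ(-\log D)$. These bundles glue to the tangent bundle of the stretched manifold, so the sum of $\ell$ over a limit is $r+1+2r_X$. We extend $\ell$ additively, and define the {\it excess} of a branch as $\delta(T)=\ell(T)-n(T)$. Then
\begin{equation}\label{balance}
\ell(C_0)+2\sum_j\delta(T_j)=r+1 .
\end{equation}

In $\Sigma_4$, the number $\ell$ is twice the degree over $Q$. In $\C P^2$ it is the degree. The blown-up plane has a pseudo-holomorphic ruling \cite{McD1}, and there $\ell$ is the intersection number with a fibre. So in these levels $\ell\ge0$, and a non-constant component with $\ell=0$ covers a fibre. A component of $P$ with $\ell=1$ is a line or a section, and is therefore embedded.

\begin{lemma}\label{lemmanef}
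For a general real structure on $Y$, every component in $Y$ has $\ell\ge0$. If $c_1(X)^2\ge2$, the non-constant ones with $\ell=0$ have only countably many possible images.
\end{lemma}

\pf{Proof}
It is enough to consider a simple rational curve $B\ne Q$. Put $m=c_1(Y)B$ and $k=Q\cdot B\ge0$, so that $\ell(B)=m-k$. Since $Q^2<0$, the curve $B$ leaves the neighbourhood of $Q$ where the structure is prescribed. Genericity then gives $m\ge1$, whether $B$ is real or not \cite{W1}. The adjunction formula gives $B^2\ge m-2$.

As $U$ is a rational homology ball, $H_2(Y;\Q)$ is the orthogonal sum of $H_2(X;\Q)$ and $\Q Q$, and $c_1(Y)=c_1(X)+\frac12Q$. The projection $B'=B+\frac k4Q$ of $B$ to $H_2(X;\Q)$ has positive area in $Y$, so it is non-zero. It satisfies $c_1(X)B'=m-\frac k2$ and $B'^2=B^2+\frac{k^2}4$. Since $b_2^+(X)=1$ and $c_1(X)^2>0$,
\begin{equation}\label{hodge}
\Big(m-\frac k2\Big)^2\ge c_1(X)^2\Big(B^2+\frac{k^2}4\Big).
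\end{equation}
Suppose that $k\ge m+1$. Then $B'^2\ge m-2+\frac{k^2}4\ge0$, and (\ref{hodge}) yields $m(k-m+1)\le2$. Hence $m=1$ and $k=2$. But then $B'$ is a non-zero class of non-negative square orthogonal to $c_1(X)$, which is impossible. Thus $\ell(B)\ge0$.

If $k=m$ and $c_1(X)^2\ge2$, then (\ref{hodge}) gives $B^2<0$. So $B$ is the only simple curve in its class. $\square$

\medskip
In the situation of Theorem \ref{theoklein}, each real fibre of $P$ meets $Q$ transversally in two conjugate points. These points form a closed one-dimensional submanifold $S\subset Q$. A non-real fibre is disjoint from its conjugate, hence from $L$. By Lemma \ref{lemmanef}, the ends of the components of $Y$ with $\ell=0$ lie in a countable set $\Gamma\subset Q$. Moving the ball and the structure on $U$ by $g\in SO_3(\R)$ replaces $S$ by $gS$. It does not change $\widetilde X$, since $g$ extends to a real symplectomorphism of $X$. We may therefore assume that $S\cap\Gamma=\emptyset$.

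By an {\it infinitesimal deformation} of a branch we mean one of its non-constant components, with their marked points, which preserves the contact orders with $Q$ and the matching of the ends inside the branch. No condition is imposed at ordinary nodes. It {\it fixes} a marked point or an end if the image of that point has zero velocity.

\begin{prop}\label{propbranch}
For almost every choice of the non-real points of $\x$, every branch $T$ of every limit has $\delta(T)\ge0$. If $\delta(T)=0$ and $T$ is attached by an end $y$, then:
\begin{itemize}
\item[a)] every infinitesimal deformation of $T$ which fixes its marked points fixes $y$;
\item[b)] in the situation of Theorem \ref{theoklein}, the image of $y$ is not in $S$.
\end{itemize}
\end{prop}

\pf{Proof}
There are countably many combinatorial types of branches, and the points of $\x$ on a branch vary independently in $Y$. By Lemma \ref{lemmasard} we may assume that infinitesimal deformations of any branch give arbitrary velocities to its marked points. When $y$ is sent to $S$, we may assume the same of the deformations which keep $y$ on $S$.

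We argue by induction on the number of components. Let $C$ be the first component of $T$. Write $\ell=\ell(C)$ and $n=n(C)$, so that $\delta(T)$ is $\ell-n$ plus the excesses of the sub-branches. If $n=0$, then $\delta(T)\ge0$ because $\ell\ge0$. This settles the case where $C$ is constant, and we now assume that it is not.

Let $v$ be the number of ends of $C$, and let $a$ be the number of those which lead to a sub-branch of excess zero. Since at most one end leads to the root,
\begin{equation}\label{excess}
\delta(T)\ge\ell-n+v-a-1 .
\end{equation}
Suppose that $n\ge1$. Choose a deformation $\xi$ which moves one marked point of $C$ in a normal direction and fixes all the other marked points of $T$. Its normal section $\xi^N$ along $C$ is non-zero. It vanishes at $n-1$ marked points and, by a) applied to the sub-branches, at $a$ ends. Lemma \ref{lemmanormal} gives $n-1+a\le\ell+v-2$. By (\ref{excess}), $\delta(T)\ge0$.

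Now suppose that $\delta(T)=0$ and that $T$ is attached by an end $y$. Then $n+a>\ell+v-2$ by (\ref{excess}), so a normal section with $n+a$ zeros vanishes identically. This applies to every deformation which fixes the marked points, and proves a).

Suppose finally that $y$ is sent to $S$. If $n\ge1$, consider the deformations which keep $y$ on $S$ and fix all the marked points except one on $C$. The normal velocity of that point fills a real plane, while the velocity of $y$ stays in a real line. So one of these deformations fixes $y$ and has $\xi^N\ne0$. This section has $n+a$ zeros, a contradiction. If $n=0$, then $\ell=0$ and all the sub-branches have excess zero. Since $S\cap\Gamma=\emptyset$, the component $C$ is not in $Y$. It thus covers a fibre of $\Sigma_4$ or a real fibre of $P$. In both cases it has a second end on $S$, which contradicts b) for a sub-branch. $\square$

\medskip
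{\it The case $r=0$.} By (\ref{balance}) and Proposition \ref{propbranch}, $\ell(C_0)=1$ and every $T_j$ has excess zero. A non-constant component of $C_0$ with $\ell=0$ would cover a real fibre, and its ends would contradict b). So $C_0$ has exactly one non-constant component, which is embedded.

Suppose that some $T_j$ is attached at a point sent to $L$. It contains a non-constant component of $P$ through that point. As $\delta(T_j)=0$, this component has $\ell=0$ and its ends lead to branches of excess zero. It covers a fibre which meets $L$, hence a real fibre, and again b) is contradicted. By $(*)$, the root is irreducible and embedded.

\medskip
{\it The case $r=1$.} Here $P=\C P^2$. We fix the non-real points and then choose the real point $x$. Consider the configurations formed by a line of $P$ with a marked point on $L$, together with a branch at each of its ends, the marked points of these branches being held fixed. By Lemma \ref{lemmasard}, for almost every $x$ the infinitesimal deformations of such a configuration through $x$ move this point in every direction of $T_xL$.

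It follows that no line through $x$ has branches of excess zero at all of its $v$ ends. Indeed, by a), every normal section of such a line would have $v$ zeros. It would vanish by Lemma \ref{lemmanormal}, and the velocity of $x$ would stay in a complex line, which cannot be $T_xL$.

By (\ref{balance}), $\ell(C_0)$ is $0$ or $2$. If it is $0$, the root is constant and some $T_j$ contains a non-constant component of $P$ through $x$. Since $\delta(T_j)\le1$, this component is a line whose ends lead to branches of excess zero, which is excluded. Hence $\ell(C_0)=2$ and every $T_j$ has excess zero. In particular no $T_j$ is attached by an ordinary node. The image of $C_0$ is neither a pair of lines nor a double line, for one of these lines would contain $x$. It is thus an irreducible conic, and is embedded by adjunction. By $(*)$, the root is irreducible.

\medskip
In every case the real circle of the root is embedded. By \S\ref{strategy}, the same holds for the curves counted by $R_d(\x,J)$. By (\ref{mass}), they all have the sign $(-1)^{g_d}$. $\square$

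\subsection{Proof of Theorem \ref{theotorus}}\label{prooftorus}

Write $L=\R^2/\Z^2$ and $T^*L=L\times\R^2$. On $T^*L$ we use the structure $J_L$ which sends $\phi(|p|)\partial_{p_i}$ to $\partial_{q_i}$, where $\phi$ is positive, constant near zero and equal to $|p|$ outside a compact set. It is real and cylindrical at infinity. We choose the three real points so that no two of them lie on a common closed geodesic.

We begin with the index count of \cite{W2,DGI}. Let $c(C)$ be the first Chern number of a component relative to the frame $(\partial_{q_1},\partial_{q_2})$. We claim that a non-constant component of a branch, with $v$ ends and $n$ marked points, satisfies
\begin{equation}\label{indextorus}
v-2+2c(C)\ge2n .
\end{equation}
In $T^*L$ and in the symplectization, $c=n=0$. Moreover $v\ge2$, because these levels are exact and no closed geodesic is contractible. For a simple curve $B$ in $X\setminus L$, the left-hand side is the Fredholm index, see \cite[\S3]{DGI}, and (\ref{indextorus}) holds by genericity. (For a real curve the moduli space has half that dimension, which only strengthens the inequality.) For a $k$-fold cover of $B$, the Riemann--Hurwitz formula gives $v-2\ge k(v(B)-2)$, and (\ref{indextorus}) follows.

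Put $\delta(T)=c(T)-n(T)$. Then $\delta(T)\ge1$ for every branch, by induction. This is clear if the first component is constant, since there is at least one sub-branch. If it is non-constant and has $w\ge v$ edges, then (\ref{indextorus}) gives
$$\delta(T)\ge\Big(1-\frac v2\Big)+(w-1)\ge\frac w2>0 .$$
Summing Chern numbers over the limit, we get $2\sum_j\delta(T_j)=r+1=4$. So there are at most two pairs $T_j,\overline T_j$. The root thus has at most four ends and at most two non-constant components.

The real circles of the root contain the three real points, so they do not lie in a union of two closed geodesics. By Lemma \ref{lemmatorus}, the root has a single non-constant component, with four ends, and its real circle is transverse to a rational direction $a$. The root is irreducible by $(*)$. Moreover, the limit misses a parallel torus $L\times\{p_1\}$: it suffices to take $p_1$ large and not parallel to any end. By the argument of \S\ref{strategy}, each curve $C$ counted by $R_d(\x,J)$ also misses a parallel torus and has its real circle transverse to a rational direction.

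In the universal cover of $L$, this circle is a graph over $\R^2/\R a$. Linear interpolation gives a regular homotopy to the $k$-fold cover of a simple closed geodesic, for some $k\ge1$. Hence $\cro(C)\equiv k-1\pmod2$. In other words, $\cro(C)$ is even exactly when the real circle is non-zero in $H_1(L;\Z/2\Z)$.

This class depends only on $d$. Indeed, if there is any curve, then $X$ is a blow-up of a rational or ruled manifold by \cite{McD2}, since $c_1(X)d\ge4$. It is rational, because $d$ is a spherical class with $d^2\ge2$, and so it is simply connected. Thus every loop $\gamma$ in $L$ bounds a surface $\Sigma$, which we take general and tangent to $J\dot\gamma$ along $\gamma$. The intersection points of $C$ with the cycle $\Sigma\cup c_X(\Sigma)$ are paired by $c_X$, except for those of $\gamma$ with the real circle. So the parity of their number is determined by $d$, as in \cite[Lemma 3.3]{Br2}. With (\ref{mass}), this proves optimality and the sign rule.

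Finally, let $C^+$ be one half of $C$. The isolated nodes on $L$ correspond to the interior intersections of $C^+$ with $L$. Since the real circle is transverse to $a$, the function $a\wedge p$ has a constant sign on $C^+$ near its boundary. Push $L$ to $L\times\{p_0\}$, with $p_0$ small and $a\wedge p_0$ of the opposite sign. This creates no new intersection. Now move $p_0$ to $p_1$ in $\R^2\setminus\{0\}$. The torus never meets $\partial C^+$ and ends up disjoint from $C^+$. So $C$ has an even number of isolated nodes on $L$, which gives the last assertion. $\square$

\subsection{Formulary}\label{formulary}

The spaces of parametrized curves used in \S\ref{proofproj} need not be manifolds, since they contain multiple covers. By Kuranishi's reduction, each is covered by countably many zero sets of smooth maps between finite-dimensional spaces. In these charts the evaluation maps are smooth, and the infinitesimal deformations form the kernel of the differential. The following form of Sard's theorem therefore applies to them.

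\begin{lemma}\label{lemmasard}
Let $O\subset\R^N$ be open, and let $F:O\to\R^{N'}$ and $ev:O\to M$ be smooth maps, where $M$ is a manifold. For almost every $y\in M$, the map $d\,ev:\ker d_uF\to T_yM$ is onto at every zero $u$ of $F$ with $ev(u)=y$.
\end{lemma}

\pf{Proof}
The zeros at which $dF$ has rank $k$ are covered by countably many submanifolds $W$, each defined by $k$ coordinates of $F$ with independent differentials. At such a zero, $T_uW=\ker d_uF$. Take for $y$ a regular value of all the maps $ev|_W$, for all $k$. $\square$

\begin{lemma}\label{lemmanormal}
Let $u:\C P^1\to Z$ be a non-constant curve in one of the levels $(Z,D)$ of \S\ref{proofproj}, not contained in $D$ and with $v$ ends. An infinitesimal deformation $\xi$ which preserves the contact orders defines a section $\xi^N$ of a complex line bundle $N$. Its value at an end is the velocity of that end in $Q$. Its value at a marked point is the normal part of the velocity of that point. If $\xi^N\neq0$, it has at most $\ell(u)+v-2$ zeros.
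\end{lemma}

\pf{Proof}
Let $y_1,\dots,y_v$ be the ends. Add to $\xi$ the image under $du$ of a smooth vector field which is holomorphic near each $y_i$ and equals $\dot y_i$ there. The contact conditions say that the result is a section of $E=u^*TZ(-\log D)$. The differential $du$ maps $T\C P^1(-\sum y_i)$ to $E$. At $y_i$ its image is spanned by $\zeta\partial_\zeta$, where $\zeta$ is a local equation of $D$. Elsewhere it has only zeros of positive order. So it spans a line subbundle of degree at least $2-v$. The quotient $N$ has degree at most $\ell(u)+v-2$, and its fibre at $y_i$ is $T_{u(y_i)}Q$.

The linearized operator induces a real-linear Cauchy--Riemann operator on $N$, see \cite[\S1]{IS}, and the class $\xi^N$ of our section lies in its kernel. By the similarity principle, a non-zero element of this kernel has only isolated zeros of positive index \cite{HLS}. $\square$

\begin{lemma}\label{lemmatorus}
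Let $u$ be a non-constant real punctured sphere of finite energy in the manifold $(T^*L,J_L)$ of \S\ref{prooftorus}, with a real circle and at most four ends. Either its real circle lies in a closed geodesic, or $u$ has four ends and its real circle is immersed and everywhere transverse to a fixed rational direction.
\end{lemma}

\pf{Proof}
Let $a\in\Z^2$ be a primitive vector parallel to one of the ends. Put $\theta=a\wedge q\in\R/\Z$ and $\eta=a\wedge p$. The cylinders $Z_s=\{\theta=s,\ \eta=0\}$ are $J_L$-holomorphic. Let $k$ be the degree of $\theta$ on the real circle. This circle is homologous to the sum of the ends on one half of the sphere. So either all the ends are parallel to $a$ and $k=0$, or exactly one conjugate pair of ends is not. In the second case $k\ne0$, the function $\theta$ winds $\pm k$ times around these two ends, and $\eta$ tends to $+\infty$ at one and to $-\infty$ at the other.

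At an end parallel to $a$, the function $\theta$ has a limit. Call $s$ {\it ordinary} if it is not one of these limits. The map $(\theta,\eta)\circ u$ is proper over the ordinary values of $\theta$. Computing its degree for large $\eta$, we find that $u$ has intersection number $|k|$ with $Z_s$ for every ordinary $s$. If $k=0$, positivity of intersections shows that the real circle misses all these cylinders. Then $\theta$ is constant on it, and it lies in a closed geodesic.

If $k\ne0$, the real circle already meets each ordinary $Z_s$ in at least $|k|$ points. So these are all the intersections, they are transverse, and the derivative of $\theta$ has the sign of $k$ at each of them. The remaining cylinder meets the circle in finitely many points, so $\theta$ is strictly monotone. If its derivative vanished at some point, $u$ would meet a cylinder there with multiplicity at least two. A nearby ordinary cylinder would then meet $u$ at two nearby points, both real, which contradicts monotonicity. $\square$

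\section{Limits of optimality}

\subsection{Statements of the results}

For blow-ups of the plane, a long neck is produced algebraically by sending all the non-real points to a conic $Q$ without real points, as in \cite[Corollary 1.3]{W2}. To make this precise, let ${\cal X}\to\C$ be the blow-up of $\C P^2\times\C$ along $Q\times\{0\}$. Its fibre over $\nu\ne0$ is the plane, and its central fibre is $P\cup_Q\Sigma_4$, with $P=\C P^2$. Choose points $z_1,\dots,z_k,w_1,\dots,w_{r_X}$ of $\Sigma_4\setminus Q$, and a holomorphic section of $\cal X$ through each. For small $\nu>0$, let $X_\nu$ be the plane blown up at the points $z_i(\nu)$ and their conjugates. Let $\x_\nu$ consist of the points $w_j(\nu)$, their conjugates and, if $r=1$, a point $x\in\R P^2$. We denote by $h$ the class of a line and by $E_i,\overline E_i$ the exceptional curves.

\begin{theo}\label{theoten}
In the following statements, $\nu>0$ is small enough, and $J$ is any general real structure close enough to the complex structure of $X_\nu$.

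a) Let $k\le4$, $r\le1$, and let the $z_i$ be general. For almost all $w_j$, then almost all $x$, and for every class $d$, we have $R_d(\x_\nu,J)=|\chi^d_r|$.

b) Let $k=5$, $r=1$, $r_X=2$ and
$$d=14h-4\sum_{i=1}^4(E_i+\overline E_i)-2(E_5+\overline E_5).$$
For general $z_1,\dots,z_4$, there is a non-empty open set of points $(z_5,w_1,w_2,x)$ for which $R_d(\x_\nu,J)>|\chi^d_1|$.
\end{theo}

The range of Corollary \ref{cordp} cannot be enlarged either. This follows from the modified invariants of Itenberg, Kharlamov and Shustin \cite{IKS}, and the phenomenon is known, see \cite[Remark 6.13]{Br1}. We record the simplest examples.

\begin{prop}\label{proprange}
For $1\le k\le4$, let $X$ be a real del Pezzo surface of degree $k$ with $\R X=L\sqcup S^2$ and $\eu(L)=k-2$. Let $d=c_1(X)$ and $r=k-1=\eu(L)+1$. Then $\chi^d_r(L)=0$, whereas $R_d(\x,J)\ge4$ for every general $J$.
\end{prop}

Such surfaces are obtained from a quartic del Pezzo surface with two real spheres by blowing up $4-k$ points on one of them.

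\subsection{Proofs of Theorem \ref{theoten} and Proposition \ref{proprange}}

\pf{Proof of Theorem \ref{theoten}}
Let $\cal Y$ be the blow-up of $\cal X$ along the sections $z_i$ with $i\le4$ and their conjugates. Its central fibre is $P\cup_QY$. Let $e$ be the class of a section of $\Sigma_4$ of square four, and $f$ that of a fibre. Then
$$-K_Y-Q=e+2f-\sum_{i\le4}(E_i+\overline E_i).$$
The system $|e+2f|$ has dimension nine and square eight. For general $z_i$, the class above is therefore that of a smooth rational curve of non-negative square. Hence $\ell\ge0$ on $Y$. By \cite{Li}, stable maps to the fibres of $\cal Y$ have limits of the form described in \S\ref{strategy}. In the case $P=\C P^2$, the argument of \S\ref{proofproj} uses nothing about the structure of $Y$ except $\ell\ge0$. This proves a).

For b), we construct two curves of opposite signs on the plane blown up at eight points. They share a pair of conjugate nodes, which we then blow up.

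The class $-K_Y-Q$ now has square zero. It defines a conic bundle $\Lambda:Y\to\C P^1$, of degree two on $Q$. The bundle $-K_{\cal Y}$ restricts to this class on $Y$ and to ${\cal O}(1)$ on $P$, so it has exactly two independent sections on the central fibre. It has at least two on the other fibres, so these sections extend. Thus $\Lambda$ extends holomorphically to a neighbourhood of $Y$ in $\cal Y$.

\medskip
{\it Step 1: two quartics.} Consider the real rational quartics $R\subset P$ which are simply tangent to $Q$ at two smooth points $p,\bar p$, and transverse to it at $p_1,p_2,\bar p_1,\bar p_2$. Let $\pi(R)$ consist of the points $p,p_1,p_2$ and the $2$-jet of $R$ at $p$. This amounts to eight real parameters.

There is such a quartic $R_0$ with one real ordinary cusp and two nodes. Indeed, take any real quartic with these singularities, and a general non-real point $p$ on it. Let $\lambda_p$ be an equation of the tangent at $p$, and $\lambda$ a real equation of the line $p\bar p$. For general $c>0$, the conic $\lambda_p\bar\lambda_p+c\lambda^2=0$ has no real point and has the required contacts. A real projective transformation takes it to $Q$. After a general rotation, $\Lambda(p)$ is not real, the fibre $B$ of $\Lambda$ through $p$ is smooth and meets $Q$ at a second point $p'\ne p$, and the fibres of $\Sigma_4$ over $p_1$ and $p_2$ avoid the blown-up points.

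A deformation of $R$ preserves $\pi$ and the tangencies when its normal section vanishes on the divisor $3p+p_1+p_2$ and on its conjugate. These are ten conditions. The normal bundle has degree ten if $R$ is immersed, and degree nine, modulo torsion, for $R_0$. In both cases the conditions are independent. So near $R_0$ our quartics form a manifold of dimension nine, on which $\pi$ is a submersion. At an immersed quartic, the normal section tangent to the fibre of $\pi$ has no other zero. At $R_0$, it is the torsion section.

Let $R_s$ be the fibre of $\pi$ through $R_0$. In real local coordinates $(u_1,u_2)$ at the cusp, it can thus be parametrized as
$$t\mapsto(t^2+2s,\ t^3+3st)+O(s^2).$$
The cusp becomes a crossing for $s<0$ and an isolated node for $s>0$. Along $R_s$,
$$u_2^2-u_1^3=-3s^2\big(t^2+O(t^3)\big)+O(s^3).$$
Near a fixed small $t\ne0$, the curve $R_s$ therefore moves to the same side of $R_0$ for both signs of $s$. By the intermediate value theorem, there are $s_-<0<s_+$ such that the real circles of $R_\pm=R_{s_\pm}$ have a common point $x$. These two quartics are nodal, have the same image under $\pi$, and satisfy $\cro(R_-)=\cro(R_+)+1$.

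\medskip
{\it Step 2: smoothing.} For $R$ near $R_+$ or $R_-$, we form a real curve of genus zero in $P\cup Y$. At $p_1$ and $p_2$ we attach to $R$ the fibres of $\Sigma_4$. At $p$ we attach the double cover $\widehat B\to B$ branched at $p$ and $p'$. At $p'$ we attach to $\widehat B$ the line of $P$ tangent to $Q$. We then add the conjugates of these four components. The contact orders match at every node, and the map is a logarithmic immersion. Its logarithmic normal bundle $N$ has degree $\ell+v-2$ on each component, that is, eight on $R$ and zero on the others. Hence $H^1(N)=0$ and $h^0(N)=9$.

The group $H^1(N)$ contains the obstructions to logarithmic deformations, and $H^0(N)$ is their relative tangent space, see \cite[\S7]{NS} and \cite[\S5]{GS}. So after the base change $\nu=\tau^2$ and a choice of sign at each tangency, the deformations form a germ which is smooth of relative dimension nine over the $\tau$-line. Near a tangency, take coordinates $(\zeta_1,\zeta_2,\Lambda)$ on $\cal Y$ with $\nu=\zeta_1\zeta_2$ and $Y=\{\zeta_1=0\}$. The family is there given by
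$$\sigma_1\sigma_2=\tau,\qquad\zeta_1=\sigma_1^2,\qquad\zeta_2=\sigma_2^2 .$$
We make conjugate choices at conjugate nodes. This gives real rational curves $C_{R,\tau}$ in the fibre over $\tau^2$, depending analytically on $R$ and on $\tau\in\R$. Their real circles converge in the $C^1$ topology to that of $R$. They have intersection number four with each of the eight exceptional curves. Their Chern number is the sum of the $\ell$, namely $4+4+2=10$. So their degree is $14$.

\medskip
{\it Step 3: the node.} Let $\mu$ be a projective coordinate on $B$ with a zero at $p$ and a pole at $p'$, depending holomorphically on $p$. Write $\mu=t^2$ on $\widehat B$. For fixed $R$, the domains of the $C_{R,\tau}$ form a surface which is smooth along $\widehat B$. The function $\Lambda-\Lambda(p)$ is holomorphic near $\widehat B$ on this surface, and it vanishes on $\widehat B$.

Near the node over $p$, this function equals $\sigma_1(\alpha+O(\sigma_1,\sigma_2))$. Here $\alpha^{-2}=\kappa$ is the coefficient in the local equation $\zeta_1=\kappa(\Lambda-\Lambda(p))^2+\cdots$ of $R$, so it records the $2$-jet of $R$. Dividing by $\tau$, we get a simple pole $\alpha/\sigma_2$ on $\widehat B$. The same holds at $p'$, with the tangent line in place of $R$. Thus
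$$\frac{\Lambda-\Lambda(p)}\tau\Big|_{\widehat B}=\frac{b_1\alpha}t+b_2t+b_3,$$
where $b_1$ and $b_2$ are non-zero and depend only on $p$ and on the choices of signs. The curve $t\mapsto(t^2,\ b_1\alpha/t+b_2t+b_3)$ has a transverse double point at $t^2=-b_1\alpha/b_2$. So $C_{R,\tau}$ has a node $z(R,\tau)$, which depends analytically on $(R,\tau)$. Its limit $z(R,0)\in Y\setminus Q$ has coordinates
\begin{equation}\label{node}
\Lambda=\Lambda(p),\qquad\mu=-b_1\alpha/b_2 .
\end{equation}
We use the same square root $\alpha$ and the same signs for $R_+$ and $R_-$, so that $z(R_+,0)=z(R_-,0)$.

\medskip
{\it Step 4: conclusion.} Mark three points on $C_{R,\tau}$: one on the real circle near $x$, and one near a general point of each of the fibres over $p_1$ and $p_2$. Let $\Phi_\tau$ send such a marked curve to $z(R,\tau)$ together with the images of the three points. Its source and target have dimension fourteen. By (\ref{node}), the node and the two non-real points determine $\pi(R)$, also to first order. With $\pi$ fixed, the quartic moves transversally at $x$, by Step 1. So $\Phi_0$ is a local diffeomorphism at both $R_+$ and $R_-$, and the two images share a non-empty open set. We shrink this set so that the node avoids the exceptional curves and the other components.

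Let $(z_5,w_1,w_2,x)$ lie in this set. For small $\nu=\tau^2$, the implicit function theorem gives two curves through $\x_\nu$ with nodes at $z_5(\nu)$ and its conjugate. Their strict transforms in $X_\nu$ have class $d$. They have no non-trivial infinitesimal deformation through $\x_\nu$, since $\Phi_\tau$ is a local diffeomorphism. The index being zero, they persist for all real $J$ near the complex structure. Their real circles are regularly homotopic to those of $R_+$ and $R_-$. By (\ref{mass}), they have opposite signs. $\square$

\medskip
Once $z_5$ is blown up, $\ell(B)=-1$, and the branch formed by $\widehat B$ and the tangent line has excess $-1$. So both Lemma \ref{lemmanef} and Proposition \ref{propbranch} fail for ten points.

\pf{Proof of Proposition \ref{proprange}}
The count in which only the isolated nodes on $L$ contribute to the sign is also independent of $\x$ and $J$, see \cite{IKS,BP}. We compute both counts for a general algebraic surface and configuration. The curves are the singular members of a pencil of curves of genus one, with $k$ real base points. The number of base points on $S^2$ is even and at most one, so they all lie on $L$. Every real circle contains them, and so lies in $L$.

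The pencil defines circle-valued Morse functions on $S^2$ and on the blow-up of $L$ at the base points, which has Euler characteristic $-2$. Extrema are isolated nodes and saddles are crossings. So $S^2$ carries exactly two nodes, both isolated, and $L$ carries two more crossings than isolated nodes. Hence $\chi^d_r(L)=2-2=0$, while the modified count is $2+2=4$. $\square$

\end{document}
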